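# The worst-case capacity of the Parity Source Coder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Parity Source Coder compresses $M$ bits into $N$ by means of a sparse random system of parity checks of size $K$. Its capacity has been studied for memoryless unbiased sources. We prove that, at any fixed rate and for all large enough $K$, this restriction is unnecessary: in the thermodynamic limit the largest distortion over all $2^M$ inputs equals the average distortion. We also determine the distance of this common value from the Shannon bound, up to an exponentially small relative error. It is of order $K^{-1/2}e^{-K\Delta}$, smaller by a factor of order $K$ than the cavity estimate of Ciliberti and Mézard.

## I. INTRODUCTION

The Parity Source Coder (PSC) is a low-density generator matrix code used for lossy compression. It has $N$ boolean variables and $M=\lfloor\alpha N\rfloor$ checks, with $\alpha>1$. Each check has $K$ *legs*, attached to variables chosen independently and uniformly. For $y\in\{0,1\}^N$, let $(Ay)_a$ be the sum modulo 2 of $y$ over the legs of check $a$. An input $x\in\{0,1\}^M$ is encoded by a word $y$ that attains
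$$d(x)=\min_y|x+Ay| ,$$
where $|\cdot|$ is the Hamming weight. Thus $d(x)$ is the ground-state energy of a $K$-XORSAT instance with right-hand side $x$. For a given graph, the average and worst-case distortions are
$$D_{\rm av}=\frac1{M2^M}\sum_xd(x),\qquad D_{\max}=\frac1M\max_xd(x).$$
The second is the normalized covering radius of the code.

Both are at least the Shannon value $p=D_{Sh}<1/2$, up to $o(1)$. It is defined by $\alpha(\log2-h(p))=\log2$, with $h$ the binary entropy in nats. We set
$$z=\tfrac12\log\frac{1-p}{p},\qquad \Delta=\alpha\Big(1-\frac1{\cosh z}\Big).$$
Ciliberti and Mézard [1] used the cavity method to predict $D_{\rm av}-D_{Sh}\simeq a\sqrt K\,e^{-K\Delta}$ at large $K$. They emphasized that their result is restricted to uncorrelated sources.

The later rigorous work also concerns $D_{\rm av}$. Martinian and Wainwright [2] obtained upper bounds by the second moment method, and the lower bounds of [3,4] show that a gap remains at finite $K$. For even $K$, the interpolation bounds [5] and the recent proofs of the Mézard–Parisi formula [6] characterize $D_{\rm av}$ as a variational problem over hierarchies of arbitrary depth. These results assume a random input.

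Here we treat all inputs at once. Let $n_+$ and $n_-$ be independent Poisson variables of means $K\alpha(1-p)$ and $K\alpha p$, and put
$$\eta=\mathbb P(n_->n_+)+\tfrac12\,\mathbb P(n_-=n_+).$$

**Theorem.** *Fix $\alpha>1$. There are $K_0$ and $c>0$ such that the following holds for every $K\ge K_0$, even or odd, as $N\to\infty$.*

*(i) With high probability, both $D=D_{\rm av}$ and $D=D_{\max}$ satisfy*
$$\Big|D-D_{Sh}-\frac{\eta}{2\alpha z}\Big|\le e^{-cK}\eta ,\tag{1}$$
*and*
$$\frac{\eta}{2\alpha z}=\frac{\coth(z/2)}{4\alpha z}\sqrt{\frac{\cosh z}{2\pi\alpha K}}\;e^{-K\Delta}\big(1+O(1/K)\big).\tag{2}$$

*(ii) $D_{\max}-D_{\rm av}\to0$ in probability.*

One random PSC therefore guarantees the distortion (1) for every source. The source may be correlated or biased, or chosen by an adversary who knows the graph. Part (i) also confirms the exponent of [1] and corrects its prefactor.

Part (ii) does not follow from concentration, which leaves exponentially many exceptional inputs. It is false for general linear codes: a direct sum of three-bit repetition codes has $D_{\rm av}=1/4$ and $D_{\max}=1/3$. One classically passes from covering most words to covering all of them by adding a few unrestricted generators [7,8], but this leaves the PSC ensemble. The closest analogue we know is in Gaussian spin glasses without a field, where a worse-than-typical ground state is superexponentially rare. This was predicted by Dotsenko, Franz and Mézard, and Huang and Sellke proved such bounds for spherical models [9].

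We count valleys of the energy rather than configurations, as in the cavity method [10] and its rigorous versions [11]. Section II describes the valleys. Section III shows that if they are exponentially numerous for the average input, then every input has one of about the same energy. Sections IV and V deduce (i) and (ii).

## II. THE ENERGY LANDSCAPE

Throughout, $K$ is large in terms of $\alpha$ alone, and then $N\to\infty$. We identify sets with their indicator vectors. A *pattern* $e\in\{0,1\}^M$ lists the violated checks, and flipping a set $u$ of variables turns it into $e+Au$. We write $\sigma_v=(-1)^{y_v}$ and $q(y)=N^{-1}\sum_v\sigma_v$. For fixed $y$,
$$\mathbb E\,(-1)^{(Ay)_a}=q(y)^K .\tag{3}$$
For a set $S$ of variables, let $\lambda(S)=K|S|/N$, and let $k_a(S)$ be the number of legs of $a$ in $S$. Put $V(S)=\sum_ak_a(S)$, and let $V_2(S)$ be the same sum restricted to $k_a(S)\ge2$.

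We use the constants
$$t=1-2p,\quad \epsilon_1=2^{-101},\quad \epsilon_0=\frac{\epsilon_1}{40},\quad \lambda_2=\frac t{100},\quad\lambda_1=\frac{t\lambda_2}{50},\quad c_1=\frac{t^2\lambda_1}{96},\quad r=K^{-1/2}.$$
Fix $p_1>p$ such that $1-2p_1\ge3t/4$ and $\kappa\equiv\alpha(h(p_1)-h(p))\le\min(\epsilon_0^2,c_1)/4$. We need three definitions.

- A pattern is *light* if $|e|\le p_1M$.
- It is *stable* if $|e+Au|-|e|\ge\frac t2|Au|$ whenever $\lambda_1N/K\le|u|\le2rN$.
- A *band* is a set $\{y:q(y+g)\ge\epsilon_0\}$ with $g\in\{0,1\}^N$. It has at most $2^Ne^{-\epsilon_0^2N/2}$ elements.

There are at most $e^{Mh(p_1)}$ light patterns, and $2^{N-M}e^{Mh(p_1)}\le2e^{\kappa N}$. Each has probability at least $e^{-Mh(p_1)}$ under independent Bernoulli($p_1$) bits. Hence, for a set $C$ of at least $\lambda_1M/3$ checks, Hoeffding's inequality gives
$$\#\Big\{e\text{ light}:\ \sum_{a\in C}(-1)^{e_a}<\tfrac t2|C|\Big\}\le e^{Mh(p_1)-c_1N}.\tag{4}$$

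**Lemma 1.** *There is $n=n(\alpha)$ such that, with high probability, the graph has the following properties. We then call it good.*

*(a) Any $j\le\epsilon_1N/K$ checks involve at least $0.99Kj$ distinct variables.*

*(b) If $\lambda=\lambda(S)\in[\lambda_1,2\sqrt K]$, then $|AS|\ge M\min(\lambda,1)/3$. If also $\lambda\le1$, then $V(S)\le2\lambda M$ and $V_2(S)\le2\lambda^2M$.*

*(c) For every $x$ and every band, the words $y$ of the band with $x+Ay$ light are covered by $2^n$ sets of diameter at most $rN$.*

*(d) For every $x$, the words $y$ with $x+Ay$ light and unstable are covered by $2^n$ bands.*

*Proof.* (a) Put $\phi=Kj/N$. A failure requires more than $Kj/100$ legs to repeat an earlier variable. The expected number of failing sets of size $j$ is at most
$$(eM/j)^j\,2^{Kj}\phi^{Kj/100}\le\big[e\alpha K\phi^{-1}(2^{100}\phi)^{K/100}\big]^j\le\phi^j .$$
The sum over $j$ tends to zero.

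(b) Each quantity is a sum of $M$ independent terms. The means of the terms are, respectively, at least $\frac12(1-e^{-2\lambda})\ge0.4\min(\lambda,1)$, equal to $\lambda$, and at most $\lambda^2$. Their exponential moments are bounded uniformly in $K$. So a given $S$ fails with probability at most $e^{-cN}$, with $c$ independent of $K$. There are at most $e^{Nh(2r)}$ sets, and $h(2r)<c$ for large $K$.

(c) We adapt the list-decoding argument of Zyablov and Pinsker [12]. Call $y^1,\dots,y^n$ *$\gamma$-free* if all their nonempty partial sums have $|q|\le\gamma$. Suppose a set of words contains no such $n$-tuple, and take a maximal free tuple in it. The set is then covered by $2^n$ sets $\{y:q(y+g)>\gamma\}$, with $g$ in the span of this tuple and the all-ones vector. For $\gamma=1-r$, these sets have diameter at most $rN$.

By (3) and Fourier inversion, the bits $((Ay^i)_a)_{i\le n}$ of a free tuple take each value with probability at most $2^{-n}(1+2^n\gamma^K)$. For large $K$ we have $2^n(1-r)^K\le1$. Sum over $x$, over bands, and over free tuples in the band. The expected number of cases with all $x+Ay^i$ light is at most
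$$2^{2M+N}\big(2e^{(\kappa-\epsilon_0^2/2)N}\big)^n .$$
This tends to zero if $n$ is large enough in terms of $\alpha$.

(d) Take $\gamma=1/2$, so that the covering sets lie in bands. Fix $x$, a free tuple, and sets $u^1,\dots,u^n$ of size at most $2rN$, which are to witness the instabilities. Any sum of these $2n$ vectors that includes some $y^i$ has $|q|\le1/2+4nr\le3/4$. Fourier inversion gives, for each check,
$$\mathbb P\big((Au^i)_a=b_i,\ (Ay^i)_a=f_i\ \ \forall i\big)\le2^{-n}\Big[\mathbb P\big((Au^i)_a=b_i\ \ \forall i\big)+2^n(3/4)^K\Big].$$
The bracket sums over $(b_i)$ to at most 2. On the event (b) each witness has $|Au^i|\ge\lambda_1M/3$, so (4) bounds the number of choices of each $Ay^i$. The union bound is therefore at most
$$2^{2M}\big(2e^{(\kappa+h(2r)-c_1)N}\big)^n,$$
which again tends to zero for large $n$. ∎

We now locate the variables that move easily. For $\theta\in\mathbb R^N$, call a set $T$ *$\theta$-admissible* for $(A,e)$ if
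$$|e+Au|\ge|e+A(u\cap T)|+\sum_{v\in u\setminus T}\theta_v\qquad\text{whenever }|u|\le2rN .\tag{5}$$
The full set is admissible. Applying (5) twice shows that the intersection of two admissible sets is admissible. So there is a smallest one, $T_\theta(A,e)$, and it increases with $\theta$. We write $T(e)$ for the case $\theta\equiv4$.

**Lemma 2.** *If the graph is good and $e$ is stable, then $|T(e)|\le\lambda_1N/K$.*

*Proof.* Let $\varphi_a(0)=0$, $\varphi_a(1)=(-1)^{e_a}$, and $\varphi_a(k)=-k$ for $k\ge2$. Define
$$\Gamma(S)=\sum_a\varphi_a(k_a(S))-4|S| .$$
For $\lambda=\lambda(S)\in[\lambda_1,2\lambda_2]$, stability and (b) give
$$\Gamma(S)\ge|e+AS|-|e|-2V_2(S)-4|S|\ge\lambda M\,(t/6-8\lambda_2-4/K)>0 .$$
Let $T$ minimize $\Gamma$ among sets with $\lambda\le2\lambda_2$. Since $\Gamma(\emptyset)=0$, we have $\lambda(T)<\lambda_1$. Applying (b) to a superset gives $V(T)\le3\lambda_1M$.

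It remains to check (5). If $\lambda(u)\le\lambda_2$, then
$$0\le\Gamma(T\cup u)-\Gamma(T)\le|e+Au|-|e+A(u\cap T)|-4|u\setminus T| .$$
The second inequality holds check by check. The two contributions agree if $k_a$ is unchanged or goes from 0 to 1. In every other case $\varphi_a$ drops by at least 1, while the energy drops by at most 1.

If $\lambda(u)>\lambda_2$, then $|e+Au|-|e|\ge t\lambda_2M/6$. This exceeds $V(T)+4|u|$, and (5) follows. ∎

Say that $u$ *beats* the pair $(e,y)$ if $|e+Au|<|e|$, or if these are equal and $y_v=1$ at the first element $v$ of $u$. The pair is a *local minimum* if no $u$ with $0<|u|\le rN$ beats it. Put
$$L(w)=2^{-M}\,\#\{(e,y)\text{ local minimum}:\ |e|\le w\}.$$
This is the mean number, over a uniform $x$, of local minima $(x+Ay,y)$ with energy at most $w$. For a given $x$, two local minima are more than $rN$ apart, and the lexicographically first ground state is one of them.

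On a good graph, (4) shows that the pairs with $e$ light and unstable contribute to $L(w)$ at most
$$2e^{(\kappa+h(2r)-c_1)N}=o(1).\tag{6}$$

## III. CAVITY EQUATIONS

The following statement passes from the average input to the worst one.

**Proposition 3.** *Fix $\delta,\epsilon>0$, and let $w=w_N\le(p_1-\epsilon)M$. The probability that $L(w)\ge e^{5\delta N}$ and $\max_xd(x)>w+3\epsilon M$ tends to zero.*

How large $K$ must be does not depend on $\delta$ or $\epsilon$.

### A. A weight that counts valleys

Choose $\beta\ge1/\epsilon$ with $1+e^{-\beta}\le e^\delta$, and set
$$\Lambda(e)=\max_S\ e^{-\delta|S|}\sum_{u\subseteq S,\ |u|\le rN}e^{-\beta|e+Au|},\qquad W(e)=\frac{e^{-\beta|e|}}{\Lambda(e)+e^{-\beta w}} .$$
Clearly $W(e)\le\min(1,e^{-\beta(|e|-w)})$. The weight has three further properties.

**(W1)** If a set of words has diameter at most $rN$, the sum of $W(x+Ay)$ over it is at most $e^{\delta N}$. To see this, take for $S$ the set of all variables.

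**(W2)** If $T$ is 1-admissible, the maximum in $\Lambda$ may be restricted to $S\subseteq T$. Indeed, by (5), replacing $S$ by $S\cap T$ divides the sum by at most $(1+e^{-\beta})^{|S\setminus T|}\le e^{\delta|S\setminus T|}$.

**(W3)** On a good graph, if $e$ is stable and $|e|\le w$, then $\sum_{u\subseteq T(e)}W(e+Au)\ge\frac12e^{-\delta N}$. Indeed, let $Y=\sum_{u\subseteq T(e)}e^{-\beta|e+Au|}$, so that $Y\ge e^{-\beta w}$. For $u\subseteq T(e)$, Lemma 2 and (5) give
$$\Lambda(e+Au)\le\sum_{|u'|\le2rN}e^{-\beta|e+Au'|}\le e^{\delta N}Y .$$

### B. From a random input to the worst one

Given the graph, draw $x$ with probability proportional to $e^{d(x)/\epsilon}$. Then $d(x)\ge\max d-\epsilon M$, except with probability $2^Me^{-M}$. Unlike the exact maximizer, this choice depends mildly on each check. It is the exponential mechanism of McSherry and Talwar [13].

For $0\le\rho<1$, let $\xi$ have independent Bernoulli$(\frac{1-\rho}2)$ bits. Define
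$$Z_\rho=\mathbb E_\xi\sum_yW(x+\xi+Ay)=2^{-M}\sum_{y,e}W(e)\prod_a(1+\rho\chi_a),\qquad\chi_a=(-1)^{x_a+e_a+(Ay)_a}.$$
Let $\nu$ be the probability measure on $(y,e)$ proportional to the last summand. Then
$$\frac{d}{d\rho}\log Z_\rho=\frac1{1-\rho^2}\sum_a\big(\nu(\chi_a)-\rho\big).\tag{7}$$
Let $\mathcal G_\rho$ be the event that the graph is good and $Z_\rho\ge e^{2\delta N}$.

**Lemma 4.** *For each fixed $\rho\in(0,1)$, $\ \mathbb E\big[\mathbf 1_{\mathcal G_\rho}\,|\nu(\chi_1)-\rho|\big]\to0$.*

We first deduce the proposition. Suppose the graph is good and $L(w)\ge e^{5\delta N}$. At $\rho=0$ the word $x+\xi$ is uniform. Since $|T(e)|\le rN/2$ for stable $e$, different stable local minima give disjoint sets of words in (W3). By (6),
$$Z_0\ge\tfrac12e^{-\delta N}(L(w)-1)\ge e^{3\delta N}.$$

Choose $\rho_1<1$ so close to 1 that $\mathbb P(|\xi|\ge\epsilon M)\le2^{-N}$ at $\rho=\rho_1$. The checks are exchangeable, so (7), Lemma 4 and dominated convergence give
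$$\mathbb E\int_0^{\rho_1}\mathbf 1_{\mathcal G_\rho}\Big|\frac d{d\rho}\log Z_\rho\Big|\,d\rho=o(N).$$
Thus $Z_\rho$ falls to $e^{2\delta N}$ before $\rho_1$ only with vanishing probability.

If $d(x)>w+2\epsilon M$, however, then $Z_{\rho_1}\le2^Ne^{-\beta\epsilon M}+2^N\mathbb P(|\xi|\ge\epsilon M)\le2$. So $d(x)\le w+2\epsilon M$, except with vanishing probability. This proves Proposition 3.

### C. Proof of Lemma 4

For each value of $x+\xi$, the words whose pattern is not light have total weight at most 1. By Lemma 1(c),(d) and (W1), on $\mathcal G_\rho$ every band satisfies
$$\nu(y\in\text{band})=O(e^{-\delta N}),\qquad\text{and}\qquad\nu(e\text{ unstable})=O(e^{-\delta N}).\tag{8}$$
We will turn these rough bounds into an exact statement about check 1. Draw a sample $(y,e)$ from $\nu$. In this subsection, constants may depend on all fixed parameters.

**Step 1: removing a tree.** Explore the graph from check 1, which has depth 0. The other checks on its variables have depth 1, and so on. At depth $R$, reveal only which checks are attached to the previous variables, and through which legs.

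Let $\mathcal T$ be the set of checks found and $I$ the set of variables revealed. Let $v_\ell$ be the endpoints of the unrevealed legs, and let $B=\{v_\ell\}$. We condition on an outcome that is a tree with at most $n_0$ legs. The probability of the other outcomes vanishes as $N\to\infty$ and then $n_0\to\infty$.

Let $A'$ be $A$ with the rows of $\mathcal T$ set to zero. The $v_\ell$ are independent and uniform outside $I$, and they are independent of $A'$. With high probability they are distinct.

Define the *cavity law* by drawing $x$ and then $(y,e)$ as before, using $A'$ in place of $A$. Write $\nu'$ for the corresponding measure. Replacing $A$ by $A'$ changes $d$, $\log W$ and $\sum_a\log(1+\rho\chi_a)$ by bounded amounts. The true law and the cavity law therefore have bounded densities with respect to each other. Convergence in probability under one implies it under the other.

**Step 2: a common pinning.** We need the soft variables to be nearly the same for $A$ and $A'$, and for this we randomize $\theta$. Take $j_+$ and $j_-$ independent and uniform in $\{1,\dots,\lceil\log N\rceil\}$. Starting from $\theta\equiv3$, add 1 at $j_+$ random variables and subtract 1 at $j_-$ random variables. With high probability these variables are distinct and avoid $B$. Then $\theta\ge2$ and $\theta+\mathbf 1_B\le4$.

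The columns of $A'$ in $I$ vanish, so $I\subseteq T_\theta(A',e)$. Suppose that $T\supseteq I$, or that $u$ avoids $I$. Replacing $A$ by $A'$ then changes $|e+Au|-|e+A(u\cap T)|$ by at most $|B\cap(u\setminus T)|$. Hence
$$T_{\theta-\mathbf 1_B}(A',e)\setminus I\ \subseteq\ T_\theta(A,e)\ \subseteq\ T_{\theta+\mathbf 1_B}(A',e),\qquad T_\theta(A',e)\subseteq T(e)\cup I .\tag{9}$$

Under the cavity law, $(\theta,B)$ is independent of $(A',e)$. The laws of $\theta\pm\mathbf 1_B$ are within $O(1/\log N)$ of that of $\theta$ in total variation. So the mean sizes of the nested sets $T_{\theta\pm\mathbf 1_B}(A',e)$ differ by $O(N/\log N)$. By (9), $T_\theta(A,e)$ and $T_\theta(A',e)$ differ on average in $O(N/\log N)$ variables, under either law.

Define
$$X_v=\sigma_v\mathbf 1\{v\notin T_\theta(A,e)\},\qquad X'_v=\sigma_v\mathbf 1\{v\notin T_\theta(A',e)\}.$$
Let $U$ be a list of $j$ random variables of the graph, with $j$ uniform in $\{0,\dots,\lfloor\sqrt{\log N}\rfloor\}$. Then $X_U=X'_U$ with high probability.

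Let $\hat\nu$ be $\nu$ conditioned on the sampled value of $X_U$. Let $\hat\nu'$ be $\nu'$ conditioned on the sampled value of $X'_U$. Since $X_U=X'_U$ with high probability, $\hat\nu$ is within $o(1)$ in total variation of $\nu(\,\cdot\mid X'_U)$, in probability.

We now use the pinning lemma [14]. Under the cavity law, the mutual information of $X'_v$ and $X'_{v'}$ given $X'_U$, averaged over $v$ and $v'$, has a telescoping sum over $j$. That sum is at most $\log3$, so the average over $j$ tends to zero.

Fix a value $s\in\{0,\pm1\}$, and let $C$ be the covariance matrix of the indicators $\mathbf 1\{X'_v=s\}$ under $\hat\nu'$. Pinsker's inequality gives $\|C\|_{\rm F}=o(N)$ in probability. For any $|\Phi|\le1$,
$$\frac1N\sum_v{\rm Cov}_{\hat\nu'}\big(\Phi,\mathbf 1\{X'_v=s\}\big)^2\le\frac{\|C\|_{\rm op}}N\le\frac{\|C\|_{\rm F}}N=o(1).\tag{10}$$
Thus $X'_{v_\ell}$ asymptotically decouples from any bounded function defined without reference to $v_\ell$.

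**Step 3: the law on the tree.** Let $F=\{\ell:v_\ell\in T_\theta(A',e)\}$ be the set of *soft* legs. Let $A_F$ be $A$ with the other boundary legs deleted.

By the comparison used for (9), $T_\theta(A',e)$ is 1-admissible for both $A$ and $A_F$. The two matrices agree on its subsets. Hence (W2) gives $W_A(e)=W_{A_F}(e)$. For a given $F$, the bounded ratio $W_{A_F}/W_{A'}$ depends neither on $y$ nor on the endpoints of the legs outside $F$.

Under $\hat\nu'$, the spins in $I$ are uniform and independent of everything else. The density of $\nu$ with respect to $\nu'$ is proportional to
$$\frac{W_A(e)}{W_{A'}(e)}\prod_{a\in\mathcal T}\frac{1+\rho\chi_a}{1+\rho(-1)^{x_a+e_a}} .$$
For each value of $F$, apply (10) successively to the legs outside $F$. We find that the $\hat\nu$-law of $F$, $e_{\mathcal T}$ and the spins in $I\cup B$ is within $o(1)$, in probability, of a law of the form
$$\tilde\nu\ \propto\ G(F,e_{\mathcal T},\sigma_F)\prod_{\ell\notin F}\frac{1+\mu_\ell\sigma_\ell}2\prod_{a\in\mathcal T}(1+\rho\chi_a).\tag{11}$$
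Here $G\ge0$ and $\sigma_\ell=\sigma_{v_\ell}$. The number $\mu_\ell$ is the $\hat\nu'$-mean of $\sigma_\ell$ given $\ell\notin F$, or zero if this event is null.

Conditionally on $(F,e_{\mathcal T},\sigma_F)$, this is a parity model on a tree with no field on $I$. Its boundary magnetizations have absolute values $\bar\mu_\ell=|\mu_\ell|$ for $\ell\notin F$, and $\bar\mu_\ell=1$ for $\ell\in F$.

**Step 4: most boundary checks carry a weak field.** Consider independent spins with means $\mu_\ell\ge0$, reweighted by $1\pm\rho\prod_\ell\sigma_\ell$. Put $\Pi=\prod_\ell\mu_\ell$. The sum of the means decreases by at most
$$\frac{\rho}{1-\rho\Pi}\sum_\ell(1-\mu_\ell^2)\prod_{\ell'\ne\ell}\mu_{\ell'}\le2 .$$
Here we used $\sum_\ell(1-\mu_\ell)\prod_{\ell'\ne\ell}\mu_{\ell'}\le1-\Pi$.

Apply this in (11), after changes of sign, to the non-soft boundary legs of a check $a$ of depth $R$, conditioning on everything else. Averaging, and summing over all boundary legs of $a$, we get
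$$\sum_{\ell}|\mu_\ell|\le2+\sum_{\ell}\big(|\tilde\nu(\sigma_\ell)|+2\tilde\nu(\ell\in F)\big).\tag{12}$$

Define, for every variable of the graph,
$$\zeta_v=|\hat\nu(\sigma_v)|+2\hat\nu\big(v\in T(\cdot)\big)+\mathbf 1\{v\in T(e)\}\in[0,4],$$
where the last term uses the sampled pattern. Call a check *heavy* if the sum of $\zeta$ over its legs exceeds $K/3$. This notion does not refer to check 1 or its tree.

By (9), (12) and the arithmetic–geometric mean inequality, with high probability every non-heavy check of depth $R$ satisfies
$$\prod_\ell\bar\mu_\ell\le\Big(\frac{K/3+3}{K-1}\Big)^{K-1}\le2^{-K}.\tag{13}$$

With high probability the pinned value of $X_U$ has $\nu$-probability at least $1/N$. On $\mathcal G_\rho$, the bounds (8) then hold for $\hat\nu$ up to a factor $N$. Use them for the band aligned with the signs of $\hat\nu(\sigma_v)$, and use Lemma 2 for the other two terms of $\zeta$. This gives $\sum_v\zeta_v\le2\epsilon_0N$ with high probability.

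By Lemma 1(a), any $j\le\epsilon_1N/K$ heavy checks force $\sum_v\zeta_v\ge(1/3-0.04)Kj\ge Kj/4$. So there are at most $\epsilon_1N/(5K)$ heavy checks.

**Step 5: the fields do not reach the root.** Mark each check of the graph independently with probability $2^{-K/2}$. Let $\mathcal S$ consist of the heavy and the marked checks. On $\mathcal G_\rho$ we have $|\mathcal S|\le\epsilon_1N/(2K)$ with high probability.

Define *active* nodes of the tree from the boundary inwards:

- A check of depth $R$ is active if it lies in $\mathcal S$.
- A variable is active if one of its child checks is active.
- Any other check is active if all its child variables are active.

In the conditional tree model of Step 3, absolute cavity magnetizations multiply at checks, with an extra factor $\rho<1$. At variables they combine to at most $m\oplus m'=(m+m')/(1+mm')$. For $s,s'\in[0,1]$ and $\bar s=s+s'-ss'$,
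$$\bar s^2-s^2\oplus s'^2=\frac{ss'(1-s)(1-s')\,[2-ss'(1+\bar s)]}{1+s^2s'^2}\ge0 .$$
Start from (13) and use induction. The square root of each absolute cavity magnetization is at most the probability, over the marks, that its node is active.

Let $m$ be the conditional mean of $\chi_1$ when the factor of check 1 is omitted. Then $|m|$ is at most the probability that check 1 is active. Restoring the factor gives the mean $(\rho+m)/(1+\rho m)$, which differs from $\rho$ by at most $2|m|$. It remains to show that check 1 is rarely active.

Enlarge $\mathcal S$ by repeatedly adding any check that has at least $K-1$ legs on variables already involved. Call the result $\bar{\mathcal S}$. It contains all active checks. After $j=|\mathcal S|\ge1$ additions, there would be $2j$ checks on at most $(K+1)j$ variables, contrary to Lemma 1(a). So $|\bar{\mathcal S}|\le\epsilon_1N/K$.

Now peel $\bar{\mathcal S}$ in rounds. In each round, delete all checks that contain a variable lying in no other remaining check. By Lemma 1(a), at least a fraction $0.98$ of the remaining legs end on variables that occur once. Each round therefore deletes at least half of the checks.

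If check 1 is active, choose one active child for each variable below it. This gives a subtree of $\bar{\mathcal S}$ in which every variable of a check of depth less than $R$ lies in two checks. Check 1 then survives $R$ rounds.

At most $2^{-R}M$ checks survive, and the construction of the survivors treats all checks symmetrically. Hence check 1 is active, with $\mathcal G_\rho$ holding, with probability at most $2^{-R}+o(1)$. Average over the pinning and the sample, and let $n_0\to\infty$. We obtain
$$\limsup_N\ \mathbb E\big[\mathbf 1_{\mathcal G_\rho}|\nu(\chi_1)-\rho|\big]\le2^{1-R}.$$
Since $R$ is arbitrary, Lemma 4 follows. ∎

## IV. CORRECTIONS TO THE SHANNON BOUND

To prove part (i) we locate the energy at which $L(w)$ becomes exponentially large. In this section constants depend only on $\alpha$, and $c>0$ may decrease from line to line.

The difference $n_--n_+$ has the Skellam law, so that
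$$\eta=e^{-K\alpha}\Big[\tfrac12I_0\Big(\frac{K\alpha}{\cosh z}\Big)+\sum_{k\ge1}e^{-kz}I_k\Big(\frac{K\alpha}{\cosh z}\Big)\Big].$$
The modified Bessel functions satisfy $I_k(s)=e^s(2\pi s)^{-1/2}[1+O((1+k^2)/s)]$. Also $\frac12+\sum_{k\ge1}e^{-kz}=\frac12\coth(z/2)$. This gives (2).

Define $\eta(p')$ in the same way for $p'$ near $p$. Differentiating the Poisson weights gives $0\le d\eta/dp'\le K\alpha\,\mathbb P(n_-\ge n_+-1)$. By the same asymptotics this is $O(K\eta(p'))$.

Let $e$ have independent Bernoulli($p'$) bits, and let $y$ be uniform. Let $Q(p')$ be the probability that $(e,y)$ is a local minimum, and $\pi_u$ the probability that $u$ beats it. With $b=2\sqrt{p'(1-p')}$, we have $\pi_u\le\min(\frac12,b^{|Au|})$. We claim that
$$-\frac1N\log Q(p')=\eta(p')\big(1+O(e^{-cK})\big)\tag{14}$$
for a set of graphs of probability at least $1-e^{-cK}-o(1)$.

**Lower bound on $Q$.** Call $u$ *connected* if the checks link all its variables to one another. If a set beats $(e,y)$, so does one of its connected components. The event that $u$ beats $(e,y)$ is increasing in $(e,y)$. Harris's inequality [15] states that decreasing events are positively correlated under a product measure. Therefore
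$$-\log Q\le\sum_{u\ \rm connected}(\pi_u+\pi_u^2),$$
where the sum is over $0<|u|\le rN$.

Degrees are asymptotically Poisson($K\alpha$), and averages of bounded local functions converge in probability. For single variables this gives $N^{-1}\sum_v\pi_v\to\eta(p')$. The average of $\pi_v^2$ is at most $e^{-K\alpha(1-b^2)}+o(1)$, which is negligible in (14).

Next let $2\le j=|u|\le N/K^2$. Put $\lambda=\lambda(u)\le1/K$ and $\tau=1/(K\lambda)\ge1$. Connectivity implies $\sum_a(k_a(u)-1)_+\ge j-1$. For one check,
$$\mathbb E\big[\tau^{(k_a-1)_+}\,b^{(Au)_a}\big]\le1-(1-b)\lambda(1-\lambda)+\sum_{k\ge2}\frac{\tau^{k-1}\lambda^k}{k!}\le1-(1-b)\lambda+\frac{2\lambda}K .$$
The mean of $\sum\pi_u$ over connected sets of size $j$ is thus at most
$$\binom Nj\,\tau^{1-j}\,e^{-jK\alpha(1-b)+O(j)}\le N\big(CK^2e^{-K\alpha(1-b)}\big)^j .$$
The sum over $j\ge2$ is $N\eta(p')\,O(e^{-cK})$.

Finally let $N/K^2<j\le rN$. Then $\mathbb E\,b^{|Au|}\le e^{-0.4(1-b)M\min(\lambda,1)}$, while $\binom Nj\le e^{rN\min(\lambda,1)\log(eK^2)}$. These sets contribute $o(1)$. Markov's inequality now gives one side of (14).

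**Upper bound on $Q$.** Call a variable *thin* if its degree is at most $K\alpha(1+b)/2$. Keep the thin variables that share no check with another thin variable. The events that these singletons beat $(e,y)$ are independent. So $-\log Q\ge\sum\pi_v$, with the sum over the variables kept.

A given neighbour is thin with probability at most $e^{-cK}$, and a thin variable has at most $\alpha K^2$ neighbours. The variables that are not thin account for at most
$$e^{-K\alpha(1-b)}\,\mathbb P\big({\rm Poisson}(K\alpha b)>K\alpha(1+b)/2\big)=\eta(p')\,O(e^{-cK})$$
of the average of $\pi_v$. This gives the other side of (14).

**Fixing the energy.** For integer $w$, let $e^{-Nf(w)}$ be the probability of a local minimum given $|e|=w$. Being a local minimum is a decreasing event, so $f$ is nondecreasing.

Put $\omega=e^{-K\Delta/3}$ and $p_\pm=p\pm2\omega$. For $|w-pM|\le\omega M$, monotonicity and Hoeffding's inequality give
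$$Q(p_-)\ge\tfrac12e^{-Nf(w)},\qquad Q(p_+)\le e^{-2\omega^2M}+e^{-Nf(w)} .$$
We have $\omega^2\gg\eta$ and $\eta(p_\pm)=\eta(1+O(K\omega))$. Hence (14) yields $f(w)=\eta(1+O(e^{-cK}))$ throughout this window.

Now
$$L(w)=\sum_{w'\le w}\exp\Big\{N\big[\alpha(h(w'/M)-h(p))-f(w')+o(1)\big]\Big\},$$
and $h'(p)=2z$. The terms below the window are exponentially small, since $f\ge0$. For a small enough $c$, put
$$D_\pm=p+\frac\eta{2\alpha z}\big(1\pm e^{-cK}\big).$$
Then $L(D_-M)$ is exponentially small in $N$, and $L(D_+M)$ is exponentially large.

Every input has a local minimum of energy $d(x)$, so the first fact gives $D_{\rm av}\ge D_--o(1)$. By Proposition 3, the second gives $D_{\max}\le D_++o(1)$. Both hold on a set of graphs of probability at least $1/2$.

Changing one check changes either distortion by at most $1/M$. By the bounded differences inequality [16], both are within $o(1)$ of their means with high probability. The two bounds therefore hold with high probability, which proves part (i).

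We add a remark on the prefactor of [1], which is not needed for the proof. The expansion of the normalization of a site of degree $j$ in that paper contains a term of relative size $j^{-1/2}(\cosh z)^{-j}$, which is later dropped. In the edge term of the free energy it is multiplied by $(K-1)\alpha$, and it cancels the correction of order $\sqrt Ke^{-K\Delta}$. What remains is its contribution to the site term, which is (2).

## V. THE WORST SOURCE

Part (i) leaves a small interval in which the two distortions could differ. To close it, we show that $L(w)$ is exponentially large as soon as $w$ exceeds the typical ground-state energy by a linear amount.

Let $\bar d$ be the mean of $d(x)$ over the graph and a uniform $x$, and put $w_0=\bar d+N^{2/3}$. By part (i), $w_0\le(p+p_1)M/2$. By bounded differences, with high probability $MD_{\rm av}=\bar d+o(N)$ and three quarters of the inputs have $d(x)\le w_0$. By (6), the stable local minima then contribute at least $1/2$ to $L(w_0)$.

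Take such a pair $(e,y)$, and let $j=\lfloor\epsilon M\rfloor$. Here $\epsilon$ is any positive number with $3\alpha K^2\epsilon\le t/16$ and $4\epsilon\le p_1-p$. We choose $j$ checks in succession, subject to three conditions:

- they are satisfied in $e$;
- they have no leg in $T(e)$, and none on a variable of degree above $3\alpha K$;
- no two of them share a variable.

By Lemma 1(b), fewer than $\lambda_1N/K$ variables have degree above $3\alpha K$. Together with Lemma 2, this shows that the second condition excludes at most $6\lambda_1M$ checks. The number of choices at each stage is therefore at least
$$(1-p_1-6\lambda_1)M-3\alpha K^2j\ \ge\ \Big(\frac12+\frac t4\Big)M .$$

Let $e'$ be $e$ with the chosen checks violated. Each of them that lies in $Au$ has its own variable in $u\setminus T(e)$. By (5), for $|u|\le rN$,
$$|e'+Au|-|e'|\ \ge\ |e+A(u\cap T(e))|-|e|+2|u\setminus T(e)| .$$
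The right side is positive unless $u\subseteq T(e)$. In that case the energy change is the same as for $e$. So $(e',y)$ is again a local minimum.

Each $(e',y)$ arises from at most $(w_0+j)^j\le(M/2)^j$ ordered choices. Hence
$$L(w_0+j)\ge\tfrac12(1+t/2)^j .$$
Proposition 3 gives $\max_xd(x)\le w_0+4\epsilon M$ with high probability. Since $\epsilon$ is arbitrarily small and $D_{\max}\ge D_{\rm av}$, part (ii) follows. ∎

## VI. CONCLUSIONS

For large enough $K$, no input is asymptotically harder for the Parity Source Coder than a uniformly random one. Its covering radius and its average distortion coincide, and both exceed the Shannon bound by the amount (2). To exponentially small relative error, the loss comes from single variables whose flip would not raise the energy.

The proof gives no practical value of $K_0$, and it says nothing about efficient encoding. It leaves open whether the two distortions also coincide at small $K$.

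## References

[1] S. Ciliberti and M. Mézard, *The theoretical capacity of the Parity Source Coder*, arXiv:cond-mat/0506652.

[2] E. Martinian and M. J. Wainwright, arXiv:cs/0602046; M. J. Wainwright and E. Martinian, arXiv:0704.1818.

[3] A. G. Dimakis, M. J. Wainwright and K. Ramchandran, arXiv:0808.2073.

[4] S. Kudekar and R. Urbanke, arXiv:0804.1697.

[5] S. Franz and M. Leone, J. Stat. Phys. **111**, 535 (2003); D. Panchenko and M. Talagrand, Probab. Theory Relat. Fields **130**, 319 (2004).

[6] OpenAI, *The Mézard–Parisi formula for diluted spin glasses*, preprint (2026); D. Panchenko, *The Mézard–Parisi formula*, arXiv:2610.39545.

[7] G. Cohen, IEEE Trans. Inf. Theory **29**, 352 (1983); P. Delsarte and P. Piret, ibid. **32**, 826 (1986).

[8] L. Bazzi, *On the covering radius of small codes versus dual distance*, IEEE Trans. Inf. Theory **65** (2019).

[9] V. Dotsenko, S. Franz and M. Mézard, J. Phys. A **27**, 2351 (1994); B. Huang and M. Sellke, arXiv:2311.15495.

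[10] R. Monasson, Phys. Rev. Lett. **75**, 2847 (1995); M. Mézard and G. Parisi, J. Stat. Phys. **111**, 1 (2003).

[11] J. Ding, A. Sly and N. Sun, arXiv:1411.0650.

[12] V. V. Zyablov and M. S. Pinsker, *List concatenated decoding*, Probl. Peredachi Inf. **17**(4), 29 (1981).

[13] F. McSherry and K. Talwar, *Mechanism design via differential privacy*, Proc. FOCS (2007).

[14] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008). For its use in deriving cavity equations, see A. Coja-Oghlan and W. Perkins, Commun. Math. Phys. **366**, 173 (2019).

[15] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[16] C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics (1989).
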